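# The standard finite element method for sign-changing transmission problems converges for almost every contrast

Claude

*Autonomous unpublished manuscript*

**Abstract:** The standard conforming finite element method can be unstable when the coefficient of a transmission problem changes sign. Its convergence has been known only for large contrasts or on special meshes. We prove that, on general meshes, it converges for almost every contrast for which the problem is well-posed. Up to logarithmic factors, linear functionals of the solution converge at the optimal rate in arbitrary Galerkin spaces, and Céa's lemma holds away from the interface. In the global energy norm, a factor $h^{-(d-1)/2}$ may be lost, and this exponent is sharp. In 2D, there is no such loss for regular problems, and there are no spurious eigenvalues. In 3D, spurious eigenvalues can persist for a set of contrasts of positive measure. The functional and interior estimates extend to edge elements for the 3D Maxwell equations, at almost every frequency of well-posedness, with permittivity and permeability both changing sign.

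**Key words:** transmission problem, sign-changing coefficients, Galerkin method, weak-type estimates, Maxwell's equations.

## 1 Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, partitioned into two Lipschitz subdomains $\Omega_1,\Omega_2$ with interface $\Sigma=\partial\Omega_1\cap\partial\Omega_2$. Fix a uniformly positive $\sigma\in L^\infty(\Omega)$. Given a *contrast* $\kappa<0$, set $\varepsilon=\sigma$ in $\Omega_1$ and $\varepsilon=\kappa\sigma$ in $\Omega_2$. We are interested in the problem

$$\text{Find }u\in H^1_0(\Omega)\text{ such that }\int_\Omega\varepsilon\nabla u\cdot\nabla\bar v=\langle f,v\rangle\quad\forall v\in H^1_0(\Omega),\tag{1}$$

and in its standard discretization in a finite-dimensional space $V_h\subset H^1_0(\Omega)$:

$$\text{Find }u_h\in V_h\text{ such that }\int_\Omega\varepsilon\nabla u_h\cdot\nabla\bar v_h=\langle f,v_h\rangle\quad\forall v_h\in V_h.\tag{2}$$

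The well-posedness of (1) does not imply the stability of (2). Halla and Oberender [19] proved that instability does occur, while noting that experiments often fail to reveal it. Two strategies have been followed.

- One keeps (2) and secures a discrete inf-sup condition, by taking a large contrast [8, 21] or meshes with local symmetries [12, 7]. The same approach is used for eigenvalues [11] and for Maxwell's equations [14]. Such meshes are not available for general 3D interfaces.
- One changes the method. Optimization-based schemes were introduced in [1, 2]. The scheme of Ciarlet, Lassounon and Rihani [15] converges on general fitted meshes, but no rate is proved there. Optimal rates are obtained for other schemes in [18] when the interface is smooth, and in [10] when the solution is regular enough.

This leaves open the question behind these works: what does the standard method do on a general mesh?

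We answer it for almost every contrast for which (1) is well-posed. Let $e_h$ be the best approximation error of $u$ in $H^1_0(\Omega)$, and let the meshsizes decrease geometrically. For almost every such $\kappa$, and up to logarithmic factors, the following statements hold.

1. Linear functionals of $u_h$ converge at the same doubled rate as for coercive problems, whatever the spaces $V_h$ (Theorem 4.1).
2. On shape-regular fitted meshes, the energy error away from $\Sigma$ is $O(e_h)$. On quasi-uniform ones, the $L^2(\Omega)$ error is $O(e_h)$ and the global energy error is $O(h^{-(d-1)/2}e_h)$ (Theorem 4.2).
3. In 2D, on quasi-uniform meshes, regular problems are solved at the optimal rate in the global energy norm (Theorem 4.3). If $\sigma$ is piecewise Lipschitz, there are no spurious eigenvalues, for any Lipschitz interface (Theorem 4.4).
4. The functional and interior estimates hold for the 3D Maxwell equations in passive media, with the frequency in place of the contrast (Theorem 5.1).

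We replace the discrete inf-sup condition by a weak-$L^1$ bound for the discrete resolvent with respect to the parameter. Such bounds go back to Boole and Kolmogorov, and their Hilbert–Schmidt form is known in spectral theory [9, 3]. Convergence in measure despite spurious poles was studied by Nuttall for the Kohn method and for Padé approximants [23, 24]. Estimates for most frequencies also appear in scattering theory [20]. The contribution of this work is to obtain best-approximation bounds from this principle, and to determine the norms in which they hold.

Section 2 fixes the notation. Section 3 contains the abstract error estimate, which is applied to (2) in Section 4 and to Maxwell's equations in Section 5. Section 6 gives the counterexamples. Three auxiliary results are proved in the appendix.

## 2 Main assumption and notation

All spaces are complex. On $V=H^1_0(\Omega)$, set $a_i(u,v)=\int_{\Omega_i}\sigma\nabla u\cdot\nabla\bar v$. We use the scalar product $(u,v)=a_1(u,v)+a_2(u,v)$ and its norm $\|\cdot\|$. Define the self-adjoint operator $K$ by $(Ku,v)=a_2(u,v)$, and let

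$$A(z)=\mathrm{Id}+(z-1)K,\qquad z\in\mathbb C.$$

A source is identified with its Riesz representative $f\in V$, so that (1) reads $A(\kappa)u=f$. If $\iota:V\to L^2(\Omega)$ is the embedding, a source $q\in L^2(\Omega)$ corresponds to $f=\iota^*q$. We write $u(z)=A(z)^{-1}f$, and we call $\kappa<0$ *admissible* if $A(\kappa)$ is an isomorphism.

**Assumption 1.** *$I$ is a compact interval of admissible contrasts. The space $V_h$ and the data do not depend on $\kappa\in I$.*

The admissible set is open, so it is a countable union of such intervals. Let $P$ be the orthogonal projector onto $V_h$, and set

$$e_h(v)=\|v-Pv\|,\qquad \tilde e_h(v)=e_h(v)\big(1+|\ln e_h(v)|\big),$$

with $\tilde e_h=0$ if $e_h=0$. The Hilbert–Schmidt norm is denoted by $\|\cdot\|_{HS}$.

**Definition 2.1.** For nonnegative functions $X_h,Y_h$ defined almost everywhere on $I$, we write $X_h\preceq Y_h$ if

$$\operatorname{meas}\{\kappa\in I:\ X_h(\kappa)>t\,Y_h(\kappa)\}\le C/t\qquad\forall t>0,$$

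with $C$ independent of $t$ and of the discrete space.

This relation follows from $X_h\le CY_h$ and is preserved by finite sums. It suffices to check it on each interval of a finite covering of $I$. The Borel–Cantelli lemma, with $t=n^2$, gives the following consequence.

**Lemma 2.1.** *Assume $X_h\preceq Y_h$, and take any sequence of spaces $(V_{h_n})_n$. For almost every $\kappa\in I$, one has $X_{h_n}(\kappa)\le n^2\,Y_{h_n}(\kappa)$ for all large $n$.*

When $h_n$ decreases geometrically, $n^2=O(|\ln h_n|^2)$.

## 3 Error estimates without a discrete inf-sup condition

In this section, $V$ is any Hilbert space. Fix $x_0\in\mathbb R$ and $r>0$, and set

$$D=\{|z-x_0|\le r\},\qquad I=[x_0-r/2,\,x_0+r/2],\qquad z_0=x_0+ir/2.$$

Let $A(z)\in\mathcal L(V)$ be holomorphic near $D$ and invertible on $D$. Assume that, for some $c>0$ and all $v\in V$,

$$\operatorname{Im}(A(z)v,v)\ge0\ \text{ if }z\in D,\ \operatorname{Im}z>0,\qquad |(A(z_0)v,v)|\ge c\|v\|^2.\tag{3}$$

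The Galerkin solution is $u_h=R_h(z)f$, where $R_h(z)=(PA(z)|_{V_h})^{-1}P$. By (3), $\|R_h(z_0)\|\le1/c$. Hence $R_h$ is meromorphic, and the discrete problem is well-posed at all but finitely many points of $I$. The constants in this section depend only on $A$ and $D$.

### 3.1 Weak-type bounds for the discrete resolvent

The next two lemmas are local forms of classical results [9, 3].

**Lemma 3.1.** *For $p,q\in V$, one has $|(R_hp,q)|\preceq\|p\|\,\|q\|$.*

*Proof.* By homogeneity and polarization, we may take $q=p$. Let $F(z)=(R_h(z)p,p)$. With $w=R_h(z)p$, we have $F(z)=\overline{(A(z)w,w)}$, so $\operatorname{Im}F\le0$ in the upper half-disc. There, the function $\Phi=F/(F-it)$ satisfies

$$|\Phi|\le\min(1,|F|/t),\qquad \operatorname{Re}\Phi=\frac{|F|^2-t\operatorname{Im}F}{|F|^2-2t\operatorname{Im}F+t^2}\ge0.$$

Moreover, $\operatorname{Re}\Phi\ge1/2$ wherever $|F|\ge t$. Since $\Phi$ is meromorphic near $D$ and bounded in the half-disc, it is continuous on the closed half-disc.

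The harmonic measure of the half-disc at $z_0$ has a density bounded below on $I$. Therefore

$$\operatorname{meas}\{x\in I:|F(x)|>t\}\le C\operatorname{Re}\Phi(z_0)\le C|F(z_0)|/t\le C\|p\|^2/t.\qquad\square$$

**Lemma 3.2.** *Let $S:X\to V$ and $B:V\to Y$ be Hilbert–Schmidt operators. Then $\|BR_hS\|_{HS}\preceq\|B\|_{HS}\|S\|_{HS}$.*

*Proof.* Since $R_h=PR_hP$, we may assume that $X$ and $Y$ are finite-dimensional. Let $\gamma,\gamma'$ be independent standard complex Gaussian vectors in $X,Y$. For any $L:X\to Y$, the variable $Z=(L\gamma,\gamma')$ satisfies $\mathbb E|Z|^2=\|L\|_{HS}^2$ and $\mathbb E|Z|^4\le4\|L\|_{HS}^4$. The Paley–Zygmund inequality gives $\mathbb P(|Z|\ge\|L\|_{HS}/2)\ge1/8$.

Take $L=BR_h(x)S$. By Fubini's theorem and Lemma 3.1,

$$\operatorname{meas}\{\|BR_hS\|_{HS}>t\}\le8\,\mathbb E\operatorname{meas}\{|(R_hS\gamma,B^*\gamma')|>t/2\}\le\frac Ct\,\mathbb E\|S\gamma\|\;\mathbb E\|B^*\gamma'\|.$$

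The last two expectations are at most $\|S\|_{HS}$ and $\|B\|_{HS}$. $\square$

### 3.2 The error estimate

The residual to which $R_h(x)$ will be applied depends on $x$. The next lemma removes this dependence at the cost of a logarithm.

**Lemma 3.3.** *Let $p:D\to V$ be holomorphic, with $\|p\|\le1$ on $D$. There is an operator $S$ on $V$, with $\|S\|_{HS}\le2$, such that for every $x\in I$*

$$p(x)=S\xi(x)\quad\text{with}\quad\|\xi(x)\|\le C\|p(x)\|\big(1+\big|\ln\|p(x)\|\big|\big).$$

*Proof.* Write $p(z)=\sum_{n\ge0}p_n((z-x_0)/r)^n$, so that $\|p_n\|\le1$. The Gram–Schmidt process gives a finite or infinite orthonormal family $(b_n)$ such that $p_n\in\operatorname{span}\{b_j:j\le n\}$. For $x\in I$, it follows that $|(p(x),b_n)|\le\sum_{j\ge n}2^{-j}=2^{1-n}$. Set

$$Sv=\sum_n\frac{(v,b_n)}{n+1}\,b_n,\qquad \xi(x)=\sum_n(n+1)(p(x),b_n)\,b_n.$$

If $p(x)\neq0$, let $m\ge1$ be the least integer such that $2^{-m}\le\|p(x)\|$. Then

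$$\|\xi(x)\|^2\le m^2\|p(x)\|^2+\sum_{n\ge m}(n+1)^24^{1-n}\le Cm^2\|p(x)\|^2.\qquad\square$$

**Theorem 3.1.** *Let $V_h\subset V$ be any finite-dimensional space, and let $\|f\|,\|g\|\le1$. For $x\in I$, define $u,u^*$ by $A(x)u=f$ and $A(x)^*u^*=g$. Then*

$$|(u-u_h,g)|\preceq\tilde e_h(u)\,\tilde e_h(u^*).\tag{4}$$

*Moreover, for every Hilbert–Schmidt operator $B$ defined on $V$,*

$$\|B(Pu-u_h)\|\preceq\|B\|_{HS}\,\tilde e_h(u).\tag{5}$$

*Proof.* The functions

$$p(z)=A(z)(\mathrm{Id}-P)A(z)^{-1}f,\qquad p'(z)=A(\bar z)^*(\mathrm{Id}-P)\big(A(\bar z)^*\big)^{-1}g$$

are holomorphic and bounded by $C$ on $D$. On $I$, we have $\|p\|\le Ce_h(u)$ and $\|p'\|\le Ce_h(u^*)$. The function $e\mapsto e(1+|\ln e|)$ is increasing and submultiplicative. After normalization, Lemma 3.3 therefore gives $p=S\xi$ and $p'=S'\xi'$ on $I$, with $\|\xi\|\le C\tilde e_h(u)$ and $\|\xi'\|\le C\tilde e_h(u^*)$.

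Since $R_hAPu=Pu$ and $u_h=R_hAu$, we have

$$Pu-u_h=-R_hp.\tag{6}$$

Thus $\|B(Pu-u_h)\|\le\|BR_hS\|_{HS}\|\xi\|$, and Lemma 3.2 yields (5).

By Galerkin orthogonality,

$$(u-u_h,g)=(A(u-u_h),u^*-Pu^*)=(u-Pu,p')-(S'^*R_hS\xi,\xi').$$

The first term is bounded by $Ce_h(u)e_h(u^*)$. Lemma 3.2 applied to $S'^*R_hS$ controls the second. $\square$

## 4 Convergence of the method

We return to (1), under Assumption 1. For $\operatorname{Im}z>0$,

$$\operatorname{Im}(A(z)v,v)=\operatorname{Im}z\;a_2(v,v),\qquad \operatorname{Im}\frac{(A(z)v,v)}{1-z}=\frac{\operatorname{Im}z}{|1-z|^2}\|v\|^2.$$

Hence (3) holds. By a finite covering, we may assume in the proofs that $I$ and $D$ are as in Section 3, with $D\subset\{\operatorname{Re}z<0\}$ as small as needed.

### 4.1 Arbitrary Galerkin spaces

Let $V_h^1$ (resp. $V_h^2$) consist of the elements of $V_h$ whose gradient vanishes in $\Omega_2$ (resp. $\Omega_1$). The space $H_h$ of *discrete harmonic functions* is the orthogonal complement of $V_h^1\oplus V_h^2$ in $V_h$. Let $Q$ be the orthogonal projector onto $H_h$.

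**Theorem 4.1.** *Let $V_h\subset H^1_0(\Omega)$ be any finite-dimensional space, and let $\|f\|,\|g\|\le1$. Then*

$$|(u-u_h,g)|\preceq\tilde e_h(u)\,\tilde e_h\big(A(\kappa)^{-1}g\big).$$

*Moreover, for every bounded operator $B$ from $V$ to a Hilbert space,*

$$\|B(u-u_h)\|\preceq\big(\|B\|+\|BQ\|_{HS}\big)\,\tilde e_h(u).\tag{7}$$

*Proof.* The first estimate is (4). The operator $R_h(\kappa)$ commutes with $Q$, and it equals $1$ on $V_h^1$ and $1/\kappa$ on $V_h^2$. By (6),

$$u-u_h=(u-Pu)-(P-Q)R_hp+Q(Pu-u_h).$$

The first two terms have norm at most $Ce_h(u)$. For the third, use (5) with the operator $BQ$. $\square$

**Remark 4.1.** This proof uses no geometry. It covers measurable sets $\Omega_i$, symmetric tensors $\sigma$, unfitted or degenerate meshes, and $hp$ or spline spaces.

### 4.2 Estimates in norm for Lagrange elements

**Assumption 2.** *The meshes are simplicial, conforming and shape-regular, with meshsize $h\le1/2$. Each element lies in $\overline{\Omega_1}$ or in $\overline{\Omega_2}$. The space $V_h$ is the Lagrange space of fixed degree $k\ge1$.*

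For curved geometries, we use exact curved elements, regular of order $k$ in the sense of [5]. Polynomials, and affine functions in particular, are then understood on the reference element. Constants may now depend on $k$ and on the regularity constants of the meshes.

Set $\rho=\operatorname{dist}(\cdot,\Sigma)$. For bounded $\delta$, the $\delta$-neighbourhood of $\Sigma$ has volume $O(\delta)$. Any $v_h\in V_h$ vanishing on $\Sigma$ lies in $V_h^1\oplus V_h^2$. Hence $\dim H_h\le Ch^{1-d}$ on quasi-uniform meshes.

We need a discrete Caccioppoli inequality of the kind found in [22, 16]. It is proved in the appendix.

**Lemma 4.1.** *Let $w\in H_h$, and let $\psi\ge0$ be continuous, piecewise affine and zero on $\Sigma$. Let $c$ be a constant, with $c=0$ unless $\psi$ vanishes on $\partial\Omega$. Then*

$$\|\psi\nabla w\|_{L^2(\Omega)}\le C\|\nabla\psi\|_{L^\infty}\|w-c\|_{L^2(\operatorname{supp}\psi)}.$$

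Iterating this inequality yields decay of singular values, as in [4].

**Lemma 4.2.** *Let $(w_j)$ be an orthonormal basis of a subspace $W\subset H_h$, and let $\eta=\|\iota|_W\|$.*

*(i) If $\delta\ge8h$, then $\sum_j\|\nabla w_j\|^2_{L^2(\{\rho\ge\delta\})}\le C\delta^{1-d}$.*

*(ii) On quasi-uniform meshes, $\sum_j\|w_j\|^2_{L^2(\Omega)}\le C|\ln h|^{d-2}$. If $d=2$, this sum is also bounded by $C(h+\eta|\ln h|)$.*

*Proof.* **Step 1: one ball.** Let $x\in\Omega$ and $\ell\ge h$ satisfy $\rho(x)\ge8\ell$. Write $\mathcal B_m$ for the ball of centre $x$ and radius $m\ell$, and extend functions by zero outside $\Omega$.

Interpolating radial cut-offs at the vertices gives functions $\psi_1,\psi_2$ with $|\nabla\psi_i|\le C/\ell$ and the following properties:

- $\psi_1=1$ on $\mathcal B_1\cap\Omega$, and $\psi_1$ is supported in $\mathcal B_4$;
- $\psi_2=1$ on $\mathcal B_4\cap\Omega$, and $\psi_2$ is supported in $\mathcal B_7$.

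If $\mathcal B_7\subset\Omega$, let $c(w)$ be the mean of $w$ on $\mathcal B_8$. Otherwise let $c(w)=0$; in this case $\mathcal B_8\setminus\Omega$ occupies a fixed fraction of $\mathcal B_8$. In both cases, Poincaré's inequality holds for $w-c(w)$ on $\mathcal B_8$. Define

$$J:W\to L^2(\mathcal B_8),\quad Jw=\ell^{-1}(w-c(w)),\qquad J':H^1_0(\mathcal B_8)\to L^2(\mathcal B_8),\quad J'v=\ell^{-1}v.$$

By scaling and Weyl's law, their singular values satisfy

$$s_j(J')\le Cj^{-1/d},\qquad s_j(J)\le C\min(j^{-1/d},\eta/\ell).$$

Set $Zw=\psi_2(w-c(w))$. Lemma 4.1 gives

$$\|\nabla w\|_{L^2(\mathcal B_1)}\le C\|J'Zw\|_{L^2},\qquad\|\nabla Zw\|_{L^2}\le C\|Jw\|_{L^2}.$$

By Ky Fan's inequality, the singular value of index $2j-1$ of $w\mapsto\nabla w|_{\mathcal B_1}$ is at most $Cs_j(J')s_j(J)$. Since $d\le3$,

$$\sum_j\|\nabla w_j\|^2_{L^2(\mathcal B_1)}\le C\sum_jj^{-4/d}\le C.$$

If $d=2$, the same sum is also at most $C\sum_jj^{-3/2}\eta/\ell\le C\eta/\ell$.

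**Step 2: dyadic layers.** For $\delta\ge8h$, the layer $\{\delta\le\rho<2\delta\}$ is covered by $C\delta^{1-d}$ such balls with $\ell=\delta/8$. Summing over dyadic layers proves (i).

**Step 3: the $L^2$ norm.** On a bounded Lipschitz domain, the $L^2$ distance from a function to its mean is bounded by the $L^2$ norm of its gradient weighted by the distance to the boundary [6]. Apply this in each $\Omega_i$, and use Bessel's inequality for the two means:

$$\sum_j\|w_j\|_{L^2}^2\le C\eta^2+C\sum_j\|\rho\nabla w_j\|_{L^2}^2.$$

The set $\{\rho<8h\}$ meets $O(h^{1-d})$ elements. The restriction of the gradient to it thus has rank $O(h^{1-d})$, and this set contributes $O(h^{3-d})$. There are $O(|\ln h|)$ other dyadic layers. Each contributes $O(\delta^{3-d})$, and also $O(\eta)$ if $d=2$. Since $\eta\le C$, (ii) follows. $\square$

**Theorem 4.2.** *Under Assumptions 1 and 2, for $\|f\|\le1$ and uniformly in $\delta\ge8h$,*

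$$\|\nabla(u-u_h)\|_{L^2(\{\rho\ge\delta\})}\preceq\delta^{-(d-1)/2}\,\tilde e_h(u).$$

*If the meshes are quasi-uniform, then also*

$$\|u-u_h\|_{L^2(\Omega)}\preceq|\ln h|^{(d-2)/2}\,\tilde e_h(u),\qquad\|u-u_h\|\preceq h^{-(d-1)/2}\,\tilde e_h(u).$$

*Proof.* Apply (7) with $Bv=\nabla v|_{\{\rho\ge\delta\}}$, then with $B=\iota$, then with $B=\mathrm{Id}$. In the first two cases, Lemma 4.2 with $W=H_h$ bounds $\|BQ\|_{HS}$. In the last, $\|Q\|_{HS}^2=\dim H_h$. $\square$

**Corollary 4.1.** *Let $\sigma$ be Lipschitz on each $\Omega_i$, and let the source belong to $L^2(\Omega)$. Take any quasi-uniform sequence of meshes satisfying Assumption 2, with geometrically decreasing meshsizes. For almost every admissible contrast, $u_h\to u$ in $L^2(\Omega)$ and in $H^1(\{\rho>\delta\})$ for every $\delta>0$.*

*Proof.* Proposition A.1 gives $e_h(u)\le Ch^s$ on $I$ for some $s>0$. Apply Theorem 4.2 and Lemma 2.1 for countably many $I$ and $\delta$. $\square$

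### 4.3 The spurious modes

Call $(\kappa_j,\varphi_j)$ a *spurious mode* if $\kappa_j$ is admissible, $\varphi_j\in V_h\setminus\{0\}$ and $PA(\kappa_j)\varphi_j=0$. This equation means that $\varphi_j$ is an eigenvector of the self-adjoint operator $PK|_{V_h}$, with eigenvalue $1/(1-\kappa_j)\in(0,1)$. So the $\varphi_j$ belong to $H_h$, can be chosen orthonormal, and satisfy

$$R_h(\kappa)\varphi_j=\frac{1-\kappa_j}{\kappa-\kappa_j}\,\varphi_j.\tag{8}$$

Let $W$ be spanned by the modes with $|\kappa_j-x_0|\le3r/4$, and let $\Pi$ be the orthogonal projector onto $W$. Define $\Lambda$ on $W$ by $\Lambda\varphi_j=\kappa_j\varphi_j$. Finally, set $\bar e_h(f)=\max_{z\in D}e_h(u(z))$.

**Lemma 4.3.** *For $w\in W$ and $w_z=(z-\Lambda)^{-1}w$,*

$$|(w,f)|\le C\sup_{z\in\partial D}\ \inf_{v_h\in V_h}\int_\Omega\big(|\nabla w_z|+|\nabla\Lambda w_z|\big)\,|\nabla(u(\bar z)-v_h)|.\tag{9}$$

*Moreover, for $\kappa\in I$,*

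$$\|\Pi f\|\le C\bar e_h(f),\qquad\|u-u_h+R_h\Pi f\|\le C\bar e_h(f).\tag{10}$$

*Proof.* Define $M$ on $W$ by $M\varphi_j=A(\kappa_j)\varphi_j$. Its range is orthogonal to $V_h$, and $(Mw,v)=a_1(w,v)+a_2(\Lambda w,v)$. From $A(z)w_z=Mw_z+Kw$ we get

$$w_z=A(z)^{-1}Mw_z+A(z)^{-1}Kw.$$

The last term is holomorphic in $D$. Integration over $\partial D$ gives

$$(w,f)=\frac1{2\pi i}\oint_{\partial D}(Mw_z,u(\bar z))\,dz.$$

Any element of $V_h$ can be subtracted from $u(\bar z)$, which proves (9). Since $\|w_z\|+\|\Lambda w_z\|\le C\|w\|$ on $\partial D$, the first bound in (10) follows.

By the definition of $W$, we have $\|R_h(\kappa)(P-\Pi)\|\le C$ on $I$. Writing $f=APu+A(u-Pu)$, we find

$$u-u_h+R_h\Pi f=(u-Pu)+\Pi u-R_h(P-\Pi)A(u-Pu).$$

Only $\Pi u$ remains to be bounded. For $z\in\partial D$, the resolvent identity reads

$$A(z)^{-1}u(\kappa)=\frac{(1-\kappa)u(\kappa)-(1-z)u(z)}{z-\kappa}.$$

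Hence (9), with $u(\kappa)$ in place of $f$, gives $\|\Pi u\|\le C\bar e_h(f)$. $\square$

### 4.4 Regular solutions and eigenvalues

**Assumption 3.** *Uniformly for $z$ in a complex neighbourhood of $I$, and for $i=1,2$, the operator $A(z)^{-1}\iota^*$ is bounded from $L^2(\Omega)$ to $H^2(\Omega_i)$, and the solution $u(z)$ is bounded in $W^{k+1,\infty}(\Omega_i)$.*

This holds, for instance, when $\Sigma$ and $\partial\Omega$ are smooth and disjoint, $\sigma=1$, $-1\notin I$, and the source is smooth on each $\overline{\Omega_i}$. Indeed, the problem then reduces to a pseudodifferential equation on $\Sigma$ with elliptic principal symbol $(1+z)|\xi|$.

**Theorem 4.3.** *Under Assumptions 1–3, on quasi-uniform meshes,*

$$\|u-u_h\|\preceq h^{k+1-d/2},\qquad\|u-u_h\|_{L^2(\Omega)}\preceq h^{k+2-d/2}.$$

*For $d=2$, these are the optimal rates $h^k$ and $h^{k+1}$.*

*Proof.* By (10) and the $H^2$ regularity, $\|\iota\Pi\|=\|\Pi\iota^*\|\le Ch$. Apply Lemma 4.1 with $\psi$ the piecewise affine interpolant of $\rho$. For $w\in W$,

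$$\|(\rho+h)\nabla w\|_{L^2}\le C\big(\|w\|_{L^2}+h\|w\|\big)\le Ch\|w\|.$$

Since $\int_\Omega(\rho+h)^{-2}\le C/h$, it follows that $\|\nabla w\|_{L^1}\le Ch^{1/2}\|w\|$.

In (9), take for $v_h$ the Lagrange interpolant of $u(\bar z)$, so that $\|\nabla(u(\bar z)-v_h)\|_{L^\infty}\le Ch^k$. We obtain $\|\Pi f\|\le Ch^{k+1/2}$. Now apply Lemma 3.2 with $B=\Pi$ and the rank-one map $S:\mathbb C\ni a\mapsto a\Pi f$:

$$\|R_h\Pi f\|\preceq(\dim W)^{1/2}\|\Pi f\|\le Ch^{(1-d)/2}h^{k+1/2}.$$

Together with (10), this proves the first estimate. The second follows by the Aubin–Nitsche argument, which uses only Galerkin orthogonality and the $H^2$ regularity. $\square$

Consider now the eigenvalue problem $-\operatorname{div}(\varepsilon\nabla u)=\lambda u$. Its eigenvalues and their Galerkin approximations are the reciprocals of the nonzero eigenvalues of the compact self-adjoint operators $G=\iota A(\kappa)^{-1}\iota^*$ and $G_h=\iota R_h(\kappa)\iota^*$.

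**Theorem 4.4.** *Let $d=2$, and let $\sigma$ be Lipschitz on each $\Omega_i$. Under Assumptions 1 and 2, on quasi-uniform meshes, there is $s>0$ such that*

$$\|G-G_h\|_{\mathcal L(L^2(\Omega))}\preceq h^s|\ln h|.$$

*If the meshsizes decrease geometrically, then for almost every admissible contrast all eigenvalues are approximated with their multiplicities, and the discrete eigenvalues have no other finite accumulation point.*

*Proof.* Proposition A.1 and (10) give

$$\|\iota\Pi\|\le Ch^s,\qquad\|G-G_h+\iota\Pi R_h\Pi\iota^*\|\le Ch^s.$$

By Lemmas 3.2 and 4.2(ii),

$$\|\iota\Pi R_h\Pi\iota^*\|_{HS}\preceq\|\iota\Pi\|_{HS}^2\le C(h+h^s|\ln h|).$$

This proves the estimate. By Lemma 2.1, $G_h\to G$ in norm for almost every $\kappa$, which implies the spectral statement. $\square$

## 5 Maxwell's equations

Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedron, and let $V=H_0(\operatorname{curl},\Omega)$. The parameter is now the frequency $\omega$, in a compact interval $I\subset(0,\infty)$. The electric field solves $A(\omega)E=f$, where

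$$(A(\omega)E,v)=\int_\Omega\omega\varepsilon\,E\cdot\bar v-(\omega\mu)^{-1}\operatorname{curl}E\cdot\operatorname{curl}\bar v.$$

**Assumption 4.** *The coefficients $\varepsilon,\mu,\mu^{-1}$ are holomorphic $L^\infty(\Omega)$-valued functions of $\omega$ near $I$. When $\operatorname{Im}\omega>0$, both $\operatorname{Im}(\omega\varepsilon)$ and $\operatorname{Im}(\omega\mu)$ are bounded below by some $c(\omega)>0$. The operator $A(\omega)$ is an isomorphism for every $\omega\in I$.*

The second condition expresses passivity. The first two conditions hold for Drude and Lorentz laws, lossless or not, away from their poles and from the zeros of $\mu$. Both coefficients may change sign in $\Omega$.

**Theorem 5.1.** *Under Assumption 4, let $\|f\|,\|g\|\le1$ and $A(\omega)^*E^*=g$. In any finite-dimensional space $V_h\subset V$, the Galerkin solution satisfies*

$$|(E-E_h,g)|\preceq\tilde e_h(E)\,\tilde e_h(E^*).$$

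*Suppose further that $V_h$ is the Nédélec space of the first kind and of fixed order, on any quasi-uniform tetrahedral mesh. Let $U_0\Subset U_1\Subset\Omega$ be concentric balls. Assume that, for $\omega\in I$, the coefficients $\varepsilon,\mu$ are nonzero and constant in space on $U_1$. Then*

$$\|E-E_h\|_{H(\operatorname{curl},U_0)}\preceq\tilde e_h(E).$$

*Proof.* For $\operatorname{Im}\omega>0$, Assumption 4 gives $\operatorname{Im}(A(\omega)v,v)\ge c'(\omega)\|v\|^2$ with $c'(\omega)>0$. So (3) holds on small discs centred on $I$, and (4) is the first estimate.

Let $w=PE-E_h$ and $\gamma=\omega^2\varepsilon\mu|_{U_1}$. By Galerkin orthogonality, $w$ satisfies the hypothesis of Proposition A.2 with $Y=Ce_h(E)$. Hence

$$\|w\|_{H(\operatorname{curl},U_0)}\le C\big(e_h(E)+\|w\|_{H^{-2}(\mathbb R^3)}+h^2\|w\|\big).$$

Extension by zero is Hilbert–Schmidt from $L^2(\Omega)$ to $H^{-2}(\mathbb R^3)$, because $(1+|\xi|^2)^{-1}\in L^2(\mathbb R^3)$. Also, $\|h^2P\|_{HS}^2=h^4\dim V_h\le C$. Estimate (5) therefore controls the last two terms. $\square$

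## 6 Optimality of the results: a flat interface

Take $\sigma=1$, $\Omega=(-1,1)\times\Gamma$ and $\Omega_1=\{x\in\Omega:x_1<0\}$. Here $\Gamma=(0,1)$ if $d=2$, and $\Gamma=(0,1)\times(0,\tau^{-1/2})$ with $\tau\in[1,2]$ if $d=3$.

For $n$ a power of two, consider the grid with steps $h_1=2/n$ in $\Omega_1$ and $h_2=1/n$ in $\Omega_2$ in the $x_1$ direction, and with $n$ equal steps in each direction of $\Gamma$. Split each box into the $d!$ Kuhn simplices, and take $k=1$. These meshes are nested and quasi-uniform, with $h\simeq1/n$.

Functions of $V$ that are harmonic on both sides are even in $x_1$, so $K=1/2$ on them. If $f_i$ is the orthogonal projection of $f$ onto $H^1_0(\Omega_i)$, then

$$u(z)=f_1+\frac{f_2}{z}+\frac{2}{1+z}(f-f_1-f_2).$$

Hence $I=[-1.9,-1.1]$ satisfies Assumption 1. Since $\Omega,\Omega_1,\Omega_2$ are convex, on small discs centred on $I$ we also have

$$\bar e_h(\iota^*q)\le Ch\|q\|_{L^2}.\tag{11}$$

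### 6.1 Distribution of the spurious modes

We separate variables, as in [19]. Each Kuhn simplex has one edge parallel to each axis. It follows that $a_i$ is the usual finite difference energy in $\Omega_i$, with weight $1/2$ on the edges lying in $\Sigma$.

Let $m\in\mathbb N^{d-1}$ have entries in $[n/4,3n/4]$, and set $b_j=\sin^2(j\pi/2n)$. The discrete sine mode of index $m$ on $\Gamma$ has eigenvalue $\nu^2=4n^2p_m$, where

$$p_m=b_{m_1}\quad(d=2),\qquad p_m=b_{m_1}+\tau b_{m_2}\quad(d=3).$$

Its discrete harmonic extension has profile $\sinh((n_i-j)\theta_i)/\sinh(n_i\theta_i)$ on the $j$-th grid plane of $\Omega_i$, with $n_i=1/h_i$ and $\cosh\theta_i=1+h_i^2\nu^2/2$. The discrete Dirichlet-to-Neumann eigenvalue on that side is

$$\alpha_i=h_i^{-1}\sinh\theta_i\,\coth(n_i\theta_i)=\nu\,(1+h_i^2\nu^2/4)^{1/2}\coth(n_i\theta_i).$$

The normalized extensions $\varphi_m$ are therefore real, orthonormal spurious modes, with

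$$\kappa_m=-\frac{\alpha_1}{\alpha_2}=\Psi(p_m)+O(e^{-cn}),\qquad\Psi(p)=-\Big(\frac{1+4p}{1+p}\Big)^{1/2}.\tag{12}$$

Note that $\Psi'<0$, and that $\kappa_m\in[-1.8,-1.15]$ for large $n$.

**Lemma 6.1.** *For $d=2$, and for $d=3$ and almost every $\tau$, there are $c>0$ and infinitely many $n$ for which at least $cn^{d-1}$ of the $\kappa_m$ are at mutual distances at least $cn^{1-d}$.*

*Proof.* By (12), it suffices to prove this for the $p_m$. In the range considered, $|b_j-b_{j'}|\simeq|j-j'|/n$. This settles the case $d=2$.

For $d=3$, let $Z_n(\tau)$ count the pairs $(m,m')$ with $|p_m-p_{m'}|\le n^{-2}$. If $m_2=m_2'$ and $n$ is large, this inequality forces $m=m'$. If $|m_2-m_2'|=j\ge1$, it forces $|m_1-m_1'|\le Cj$ and confines $\tau$ to an interval of length at most $C/(nj)$. Thus

$$\int_1^2Z_n\,d\tau\le n^2+C\sum_{j=1}^n\frac{n^2j}{nj}\le Cn^2.$$

By Fatou's lemma, for almost every $\tau$ we have $Z_n(\tau)\le C_\tau n^2$ for infinitely many $n$.

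For these $n$, partition $\mathbb R$ into intervals of length $n^{-2}$. There are at least $n^2/4$ indices $m$. By the Cauchy–Schwarz inequality, at least $(n^2/4)^2/Z_n\ge cn^2$ intervals contain some $p_m$. Keep one point from every second occupied interval. $\square$

### 6.2 The counterexamples

**Theorem 6.1.** *In this configuration, with $\tau$ as in Lemma 6.1 if $d=3$, the following statements hold.*

*(i) For some smooth source, $\limsup_{h\to0}\|u_h\|_{L^2(\Omega)}=\infty$ for all $\kappa$ in a dense $G_\delta$ subset of a subinterval of $I$.*

*(ii) For every $s\in(0,1)$, there is a source such that $e_h(u)\le Ch^s$ on $I$ and, for a set of contrasts of positive measure,*

$$\|u-u_h\|\ge c\,h^{s-(d-1)/2}\quad\text{for infinitely many }h.$$

*(iii) If $d=3$, then for a set of contrasts of positive measure, the discrete eigenvalues accumulate at a point outside the spectrum.*

Thus the exceptional set cannot be removed, the exponent $(d-1)/2$ in the global estimate of Theorem 4.2 is sharp, and Theorem 4.4 fails in 3D.

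*Proof.* (i) By Baire's theorem, some $q\in C^\infty(\overline\Omega)$ satisfies $\int_\Omega q\varphi_m\ne0$ for all $n$ and $m$. By (8), $\|u_h\|_{L^2}\to\infty$ as $\kappa\to\kappa_m$. By (12), the $\kappa_m$ become dense in $I'=\Psi([1/2,4/5])$ as $n\to\infty$.

For each $j$, consider the contrasts at which (2) is well-posed with $\|u_h\|_{L^2}>j$ for some $n\ge j$. They form an open dense subset of $I'$. The intersection of these sets is the required $G_\delta$.

For the other two statements, keep only the values of $n$ and the separated modes given by Lemma 6.1. For small $\theta\in(0,1]$, let $\mathcal E_n$ be the set of contrasts within distance $\theta n^{1-d}$ of one of these $\kappa_m$. Then $\operatorname{meas}\mathcal E_n\ge c\theta$. Along any subsequence, the contrasts that belong to infinitely many $\mathcal E_n$ form a set of measure at least $c\theta$. We discard the countably many contrasts at which some discrete problem is singular.

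(ii) Let $\Phi_n=n^{-(d-1)/2}\sum_m\pm\varphi_m$, so that $\|\Phi_n\|\le1$. Define $q_n\in V_h$ by $P\iota^*q_n=\Phi_n$. The inverse inequality gives $\|q_n\|_{L^2}\le Cn$. By $H^2$ regularity for the Laplacian, $\|\iota^*q_n\|\le1+Cn^{-1}\|q_n\|_{L^2}\le C$.

Set $f=\sum_jn_j^{-s}\iota^*q_{n_j}$ for a subsequence $(n_j)$. By (11), on every mesh of the family,

$$\bar e_h(f)\le C\sum_jn_j^{-s}\min(1,hn_j)\le Ch^s.$$

Choose the subsequence so sparse that the sum of the terms after the $j$-th has norm at most $\frac12n_j^{-s-(d-1)/2}$. Choose the signs inductively, so that the coefficient of $\varphi_m$ in $\Phi_{n_j}$ has the sign of the scalar product of $\varphi_m$ with the sum of the preceding terms. At level $n=n_j$, we then have

$$|(f,\varphi_m)|\ge\tfrac12n^{-s-(d-1)/2}\quad\text{for every retained }m.$$

Cover $I$ by finitely many intervals as in Section 4. If $\kappa\in\mathcal E_n$ and $n$ is large, the nearby mode belongs to the corresponding space $W$. So (8) and (10) give

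$$\|u-u_h\|\ge\|R_h\Pi f\|-Cn^{-s}\ge\tfrac12n^{-s+(d-1)/2}-Cn^{-s}.$$

(iii) Let $d=3$ and $|\kappa-\kappa_m|\le\theta n^{-2}$. By the inverse inequality, for all $v_h\in V_h$,

$$|(A(\kappa)\varphi_m,v_h)|=|\kappa-\kappa_m|\,|a_2(\varphi_m,v_h)|\le C\theta\,\|\varphi_m\|_{L^2}\|v_h\|_{L^2}.$$

The discrete operator is self-adjoint in $L^2$, so it has an eigenvalue in $[-C\theta,C\theta]$. The exact eigenvalues satisfy $|\lambda|\ge1/\max_I\|G\|$. For small $\theta$, none of them lies in that interval. $\square$

## 7 Concluding remarks

The standard method needs no mesh symmetry to converge, in $L^2$ and away from the interface, for almost every admissible contrast. The exceptional set depends on the meshes and, except in Theorem 4.4, on the data. The results therefore suit sweeps in contrast or frequency. They do not certify a computation at one prescribed value, and Theorem 6.1(i) shows that no such general guarantee is possible. Three questions are left open.

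1. For a fixed contrast, do the same estimates hold for almost every small perturbation of the meshes?
2. In 3D, is the loss of half an order in Theorem 4.3 attained for smooth data?
3. Can the analysis be extended to adaptive meshes, which depend on the contrast?

## A Auxiliary results

*Proof of Lemma 4.1.* Let $w'=w-c$ and $L=\|\nabla\psi\|_{L^\infty}$. Set $X=\|\psi\nabla w\|_{L^2}$ and $Y=L\|w'\|_{L^2(\operatorname{supp}\psi)}$. The Lagrange interpolant $v=\mathcal I_h(\psi^2w')$ belongs to $V_h$ and vanishes on $\Sigma$. Hence $(w,v)=0$, which gives

$$\int_\Omega\sigma\psi^2|\nabla w|^2=-2\int_\Omega\sigma\psi\,\overline{w'}\,\nabla w\cdot\nabla\psi+\int_\Omega\sigma\nabla w\cdot\nabla\overline{(\psi^2w'-v)}.$$

On an element $T\subset\operatorname{supp}\psi$, let $m=\min_T\psi$. Then $\psi^2w'-v=(\mathrm{Id}-\mathcal I_h)((\psi^2-m^2)w')$. Equivalence of norms for polynomials of degree $k+2$ on the reference element gives

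$$\|\nabla(\psi^2w'-v)\|_{L^2(T)}\le CL(m+Lh_T)\|w'\|_{L^2(T)}.$$

By the inverse inequality,

$$(m+Lh_T)\|\nabla w\|_{L^2(T)}\le\|\psi\nabla w\|_{L^2(T)}+CL\|w'\|_{L^2(T)}.$$

Summing over $T$ yields $X^2\le C(XY+Y^2)$, hence $X\le CY$. $\square$

**Proposition A.1.** *Let $\sigma$ be Lipschitz on each $\Omega_i$. Under Assumptions 1 and 2, there are $s\in(0,1/2)$ and a complex neighbourhood of $I$ on which $e_h(A(z)^{-1}\iota^*q)\le Ch^s\|q\|_{L^2}$.*

*Proof.* Multiplication by $\sigma1_{\Omega_i}$ is bounded on $H^s(\mathbb R^d)$ for $|s|<1/2$. So $-\operatorname{div}(\varepsilon\nabla\cdot)$ is bounded from $\widetilde H^{1+s}(\Omega)$ to $H^{s-1}(\Omega)$, where the tilde denotes support in $\overline\Omega$. Both families are complex interpolation scales.

Šneĭberg's theorem [25] states that the set of interior indices at which an operator between such scales is invertible is open. For each $\kappa\in I$, the operator is therefore invertible for some $s>0$, and it remains so for $z$ near $\kappa$. A finite covering of $I$ and the standard approximation estimate in $H^{1+s}$ conclude the proof. $\square$

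The last result is an interior estimate in the spirit of [22]; see [17] for related inequalities for edge elements. We use the setting of Theorem 5.1. We write $\|\cdot\|_m$ for the $H^m(\mathbb R^3)$ norm after extension by zero, and $(\cdot,\cdot)_0$ for the $L^2$ product.

**Proposition A.2.** *Let $\gamma$ lie in a compact subset of $\mathbb C\setminus\{0\}$. Suppose that $w\in V_h$ satisfies*

$$|(\operatorname{curl}w,\operatorname{curl}v)_0-\gamma(w,v)_0|\le Y\|v\|\quad\text{for all }v\in V_h\text{ supported in }U_1.\tag{13}$$

*Then $\|w\|_{H(\operatorname{curl},U_0)}\le C(Y+\|w\|_{-2}+h^2\|w\|)$.*

*Proof.* We may assume that $h$ is small. Write $N(U)=\|w\|_{H(\operatorname{curl},U)}$. Let $U\subset U'$ be concentric balls between $U_0$ and $U_1$ whose radii differ by $\delta\in[4h,1]$. Below, $C_\delta$ denotes constants of the form $C\delta^{-M}$.

Take a smooth cut-off $\chi$ with values in $[0,1]$ and $|D^j\chi|\le C\delta^{-j}$. We require that $\chi=1$ on the elements meeting $U$, and that the elements meeting its support lie in $U'$.

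Let $S_h\subset H^1_0(\Omega)$ be the Lagrange space associated with $V_h$, and let $\mathcal I_h$ denote the canonical interpolant of either space. On each element $T$, the usual superapproximation estimates read

$$\|\chi w-\mathcal I_h(\chi w)\|_{L^2(T)}+h\|\operatorname{curl}(\chi w-\mathcal I_h(\chi w))\|_{L^2(T)}\le C_\delta h\|w\|_{L^2(T)},$$

$$\|\nabla(\chi q-\mathcal I_h(\chi q))\|_{L^2(T)}\le C_\delta h\|q\|_{H^1(T)}\qquad(q\in S_h).$$

The first follows by subtracting a constant from $\chi$ and scaling; for the second, see [22]. Set $y=\mathcal I_h(\chi w)$. Then $y=w$ on $U$, and

$$\|y\|\le C_\delta N(U'),\qquad\|y\|_{-2}\le C_\delta\big(\|w\|_{-2}+hN(U')\big).$$

**Step 1: the curl.** Taking $v=y$ in (13) gives

$$\int\chi|\operatorname{curl}w|^2\le C_\delta N(U')\big(\|w\|_{L^2(U')}+Y\big).$$

By Young's inequality,

$$N(U)\le\tfrac14N(U')+C_\delta\big(\|w\|_{L^2(U')}+Y\big).\tag{14}$$

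**Step 2: the field.** Let $y=\Phi_0+\nabla p_0$ be the Helmholtz decomposition in $\mathbb R^3$, with $p_0=\Delta^{-1}\operatorname{div}y$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $U_1$. Then

$$y=\Phi+\nabla(\zeta p_0),\qquad\Phi=\zeta\Phi_0-p_0\nabla\zeta.$$

By the Fourier transform, $\|\Phi\|_1\le C\|y\|$ and $\|\Phi\|_{-2}\le C\|y\|_{-2}$. Here the low frequencies of $p_0$ are controlled because $|\xi|^{-1}$ is locally square integrable. Hence, for $\theta\in(0,1]$,

$$\|\Phi\|_0\le C\big(\theta\|y\|+\theta^{-2}\|y\|_{-2}\big).$$

There are projectors onto $S_h$ and $V_h$ that are uniformly bounded in $L^2$ and commute with the gradient [13]. Applying them to the decomposition of $y$ gives $q\in S_h$ with $\|y-\nabla q\|_0\le C\|\Phi\|_0$. Next,

$$(y,\nabla q)_0=(y-\chi w,\nabla q)_0+(w,\nabla(\chi q-\mathcal I_h(\chi q)))_0+(w,\nabla\mathcal I_h(\chi q))_0-(w\cdot\nabla\chi,q)_0.$$

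Use superapproximation for the first two terms, and (13) with $v=\nabla\mathcal I_h(\chi q)$ for the third. This gives

$$|(y,\nabla q)_0|\le C_\delta\big(hN(U')+Y+\|w\cdot\nabla\chi\|_{-1}\big)\|\nabla q\|_0.$$

By interpolation, $\|w\cdot\nabla\chi\|_{-1}\le C_\delta(\theta N(U')+\theta^{-1}\|w\|_{-2})$. Since $\|\nabla q\|_0^2=(\nabla q-y,\nabla q)_0+(y,\nabla q)_0$, these estimates bound $\|\nabla q\|_0$, and then $\|y\|_0$. We obtain

$$\|w\|_{L^2(U)}\le C_\delta\big[(\theta+h\theta^{-2})N(U')+\theta^{-2}\|w\|_{-2}+Y\big].\tag{15}$$

**Step 3: iteration.** Take three balls $U\subset U'\subset U''$ with successive gaps $\delta$. Apply (14) to the first pair and (15) to the second. Choose $\theta$ to be a sufficiently small multiple of a suitable power of $\delta$. If $h\le\theta^3$, then

$$N(U)\le\tfrac12N(U'')+C_\delta\big(Y+\|w\|_{-2}\big).$$

Iterate from $U_0$ with gaps $\delta_j=cj^{-2}$ for $1\le j\le\lceil2\log_2(1/h)\rceil$. For small $c$ and $h$, all the balls lie in $U_1$ and all the restrictions on $h$ are met. Since $\sum_j2^{-j}j^{2M}<\infty$, the result follows. $\square$
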